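# Critical polarization and pair condensation in a trapped spin-imbalanced 2D Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the polarization $P_c$ at which a harmonically trapped two-dimensional Fermi gas loses its spin-balanced core, and the polarization $P_s$ at which it loses its pair condensate, at both ends of the BEC-BCS crossover. For strong binding, mean field theory gives $P_c=1$. We find instead that $P_c$ vanishes as $3/[2(\ell+\frac12\ln\ell-C)]$, where $\ell=\ln(E_B/E_F)$ and $C\approx4.5$ is fixed by few-body scattering lengths. In this regime the density profiles have no jumps, and the superfluid transition keeps its Berezinskii-Kosterlitz-Thouless character, with a shift that we evaluate. For weak binding, $P_s\simeq(2\sqrt2/e)\sqrt{E_B/E_F}$ and $0.51<P_c/P_s<0.73$. The critical polarization is therefore a non-monotonic function of the interaction, and a polarized condensate outlasts the balanced core in both limits.

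---

A paired Fermi gas resists spin polarization, because an unpaired atom costs a finite energy. In a trap, the excess atoms first collect in the wings, where this cost is lowest, and leave a balanced core. Two thresholds describe what happens as the global polarization $P=(N_\uparrow-N_\downarrow)/(N_\uparrow+N_\downarrow)$ grows. At $P_c$ the excess atoms reach the center, and at $P_s$ the pair condensate disappears.

In two dimensions, mean field theory with uniform pairing makes these thresholds coincide. It predicts a density jump at the edge of the core, and $P_c=1$ at all sufficiently strong binding [1]. Experiments disagree. A balanced core was seen by Ong *et al.* [2]. Mitra *et al.* [3] measured $P_c$ across the crossover, found that it falls toward the BCS side, detected condensation beyond $P_c$ on the BEC side, and saw no jumps. They described their profiles by a mean field Bose-Fermi model with fitted couplings. They left open whether a first order transition appears at lower temperature, and whether imbalance changes the Berezinskii-Kosterlitz-Thouless (BKT) transition.

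Fluctuations in this system have been treated by phase-only and pair-fluctuation approximations [4,5], and variationally at high polarization [6]. Recent work on the uniform gas addresses the onset of FFLO pairing [7] and reports phase separation at strong binding from neural wave functions [8]. The description of a trapped imbalanced gas as an atom-dimer mixture goes back to work in 3D [9]. For uniform 2D Bose-Fermi mixtures, D'Alberto *et al.* [10] obtained the second order energy and the stability criterion when the boson interaction energy is small compared with the Fermi energy. The opposite limit is the Bose polaron [11]. A trap at $P_c$ passes through the whole range between these limits. To our knowledge, $P_c$ has not been calculated for the trapped 2D gas in a controlled expansion.

Here we obtain $P_c$ on the BEC side through next-to-leading order, with no fitted parameter. This order is needed in 2D because it fixes the constant inside the logarithm. We also answer the two questions of Ref. [3] in this regime, and we determine $P_s$ and bound $P_c$ on the BCS side. The derivations are in the Supplemental Material.

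We set $\hbar=m=k_B=1$. The trap is $V=(\omega_x^2x^2+\omega_y^2y^2)/2$, with $\omega^2=\omega_x\omega_y$ and $E_F=\omega\sqrt{2N_\uparrow}$. The dimer binding energy is $E_B$. We take the large-$N$ limit first, so the local density approximation applies, and $T=0$ unless stated otherwise.

For $E_B\gg E_F$ the gas consists of dimers and excess atoms, with chemical potentials $\mu_b=\mu_\uparrow+\mu_\downarrow+E_B$ and $\mu_f=\mu_\uparrow$. Two energies, $E_{bb}$ and $E_{bf}$, fix the dimer-dimer and atom-dimer $T$ matrices at a small collision energy $-E$:

$$
T_{bb}=\frac{2\pi}{\ln(E_{bb}/E)},\qquad T_{bf}=\frac{3\pi}{\ln(E_{bf}/E)}. \tag{1}
$$

Let $\mu_0$ be the value of $\mu_b$ at the trap center, and define

$$
L=\ln\frac{E_{bb}}{\mu_0},\quad L'=\ln\frac{8E_{bf}}{27\mu_0},\quad \kappa=\frac{3(L-1)}{2L'},\quad \beta=\kappa-\frac12,\quad \lambda=\frac{\kappa^2}{L}. \tag{2}
$$

To leading order, $\kappa$ is the ratio of the two couplings, and $\lambda$ is the ratio of the atom-mediated attraction between dimers to their direct repulsion. We expand in $1/L$ at fixed $\kappa>1/2$.

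Our main result is

$$
\boxed{P_c=\frac{\kappa}{L-\frac12}\left\{\beta+\frac1L\left[\frac{\kappa\beta}{2}+\frac{\kappa}{6}-\frac14-\frac{\kappa}{3}K(\beta)\right]+O(L^{-2})\right\}} \tag{3}
$$

where $\mu_0$ follows from $N_\uparrow+N_\downarrow=\mu_0^2(L-\frac12)/2\omega^2$, and $K$ is the elementary integral

$$
K(\beta)=\int_0^1dw\left[\frac{\beta w^2}{1+(\beta-1)w^2}\right]^2\frac{4+6w}{w(1+w)(2+w)}. \tag{4}
$$

The mean field Bose-Fermi model gives only the first term in the square bracket of Eq. (3). Quantum fluctuations give the others, along with the constants in $\kappa$ and $L-\frac12$, all at the same order.

In a strictly 2D gas, the scattering lengths are $a_{bb}\approx0.56\,a_{2D}$ [12] and $a_{bf}\approx1.26\,a_{2D}$ [13], where $a_{2D}$ is the atom-atom value. Then $\kappa\to3/2$. With $\ell=\ln(E_B/E_F)$, Eq. (3) becomes

$$
\frac{3}{2P_c}=\ell+\frac12\ln\ell-C+O\!\left(\frac{\ln\ell}{\ell}\right), \tag{5}
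$$

$$
C=5\ln\frac{3a_{bf}}{2a_{bb}}+2\ln\frac{a_{bb}}{a_{2D}}+32\ln\frac32+\frac12\ln2-\frac{55}{4}\approx4.5 .
$$

Equation (3) also covers the quasi-2D molecular regime, where the 3D scattering length $a$ is much smaller than the axial oscillator length $l_z$. There $\kappa\to2.41$ and $P_c\simeq1.6\,a/l_z$. In both geometries, stronger binding eventually makes the balanced core less stable. Excess atoms are kept out of the center only by their repulsion from the dimers, and this repulsion weakens as the dimers shrink.

Above $P_c$, the local polarization $p=(n_\uparrow-n_\downarrow)/(n_\uparrow+n_\downarrow)$ at the center is, to leading order,

$$
\frac{p(0)}{1-p(0)}=\frac{1}{2L}\left[\sqrt{\frac{\kappa}{2}+\frac{LP}{1-P}}-\kappa\right]. \tag{6}
$$

It leaves zero linearly, with slope $1/4\kappa$. At any fixed $P<1$ it nevertheless tends to zero as $L^{-1/2}$, because the dimer cloud contracts. A threshold defined by a fixed resolution in $p(0)$ thus tends to one, while the true $P_c$ tends to zero. A test of Eq. (3) should therefore fit the curve (6).

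For large $L$ both densities are continuous throughout the trap, even at $T=0$. At the edge of the core, a Fermi sea starts to fill inside the condensate. At the edge of the minority cloud, the dimer density vanishes continuously. The phase separation reported in Ref. [8] must therefore end at binding stronger than that simulated there.

The thermal transition remains of BKT type. Let $n_f=n_\uparrow-n_\downarrow$ be the density of excess atoms and $\nu=2\pi n_f$ their Fermi energy. They raise the critical dimer density by

$$
\delta n_b=\frac{T}{\pi}\,\lambda\left(1-e^{-\nu/T}\right). \tag{7}
$$

In the trap, at fixed $N_\downarrow$ and to first order in $1/L$,

$$
\frac{T_{\rm BKT}(P)}{T_{\rm BKT}(0)}=1-\frac{3\bar f}{8L'},\qquad \bar f=-\frac{6}{\pi^2}\int_0^\infty du\,\frac{\ln(1-e^{-u})}{1+e^{u/2}/z}. \tag{8}
$$

The fugacity $z$ solves $-\mathrm{Li}_2(-z)=\pi^2P/[3(1-P)]$, and $0<\bar f<1$. The shift vanishes as $L\to\infty$, so $P_s\to(1-r)/(1+r)$ for $r=\pi^2T^2/3E_F^2<1$. At $T=0$ the center holds a polarized condensate for all $P_c<P<1$.

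In the BCS limit, $E_B\ll E_F$, the partially polarized gas contains FFLO phases. Convexity lets us bound $P_c$ without knowing their spatial pattern. Up to relative corrections of order $1/\ln(E_F/E_B)$,

$$
P_s=\frac{2\sqrt2}{e}\sqrt{\frac{E_B}{E_F}},\qquad \frac{16}{\pi^3}\le\frac{P_c}{P_s}\le\frac14+\frac{\sqrt2}{3}. \tag{9}
$$

Hence $P_c/\sqrt{E_B/E_F}$ lies between $0.53$ and $0.76$, compared with $2$ in Ref. [1]. Condensation persists beyond $P_c$ on this side too, where the time-of-flight method of Ref. [3] could not detect it.

These results are controlled perturbative expansions, not mathematically rigorous theorems. On the BEC side we assume that no cluster larger than a dimer is bound, in agreement with three- and four-body calculations at equal masses [12–14]. The expansion requires $\lambda\ll1$, and in the quasi-2D molecular regime $\lambda\approx2a/l_z$. This is already about $1$ at the lowest field of Ref. [3], so we make no quantitative comparison with those data. A test calls for $a/l_z\approx0.1$, where $P_c\approx0.15$.

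In conclusion, the critical polarization of a trapped 2D Fermi gas vanishes at both ends of the crossover, so it has a maximum at intermediate coupling. In both limits it lies strictly below the polarization that destroys the condensate. The position and height of the maximum, and the order of the transitions near it, remain open.

---

# Supplemental Material

## Scattering parameters

In 2D, two particles with reduced mass $m_r$ and scattering length $a_*$ have $T=(2\pi/m_r)/\ln(E_*/E)$, with $E_*\propto1/(m_ra_*^2)$. Two atoms have $m_r=1/2$ and $E_*=E_B$. The dimer-dimer and atom-dimer reduced masses are $1$ and $2/3$, which gives Eq. (1) with

$$
E_{bb}=\frac{E_B}{2}\left(\frac{a_{2D}}{a_{bb}}\right)^2,\qquad E_{bf}=\frac{3E_B}{4}\left(\frac{a_{2D}}{a_{bf}}\right)^2. \tag{S1}
$$

Effective ranges, higher partial waves and three-body forces contribute powers of $E_F/E_B$. These are smaller than any power of $1/L$.

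For $a\ll l_z$ the collisions are three-dimensional, with dimer-dimer and atom-dimer scattering lengths $a_{3D}=0.6a$ and $1.18a$ [15]. Axial confinement at frequency $\omega_z$ gives [16]

$$
E_*=\frac{0.905\,\omega_z}{\pi}\exp\left(\frac{\sqrt{\pi/m_r}\;l_z}{a_{3D}}\right).
$$

Here we also neglect powers of $\mu_0/\omega_z$. When $l_z/a\gg\ln(\omega_z/\mu_0)$, we get $L\simeq2.95\,l_z/a$ and $L'\simeq1.84\,l_z/a$, so $\kappa\simeq2.41$.

## Chemical potential of the excess atoms

The pressure and density of the pure dimer gas are [17]

$$
\Pi_B=\frac{\mu_b^2}{4\pi}\left[\ln\frac{E_{bb}}{\mu_b}-\frac12+O(L^{-1})\right],\qquad n_B=\frac{\mu_b}{2\pi}\left[\ln\frac{E_{bb}}{\mu_b}-1+O(L^{-1})\right]. \tag{S2}
$$

We couple this gas to atoms of density $n_f=\nu/2\pi$, with $\nu$ of order $\mu_b$. Write $\epsilon=q^2/2$ for a momentum transfer $q$, and impose a cutoff $\epsilon<\Lambda$ with $\Lambda\gg\mu_b,\nu$. The contact coupling that reproduces $T_{bf}$ is $g=3\pi/\ln(2E_{bf}/3\Lambda)$.

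To count orders, rescale the dimer field by $g_{bb}^{-1/2}$, where $g_{bb}\simeq2\pi/L$. This puts an overall factor $L$ in front of the dimer action, so every connected dimer density correlator is $O(L)$. A correlator with $k$ legs carries $g^k$ and contributes $O(L^{1-k})$, while fermion loops are $O(1)$. Through order $1/L$ we therefore need the density (S2) and a single two-leg insertion in the Bogoliubov approximation.

The thermodynamic potential per area at fixed $\mu_b$ and $n_f$ is then

$$
G=-\Pi_B+\pi n_f^2+gn_Bn_f-\frac{g^2n_f^2}{2}\frac{\partial n_B}{\partial\mu_b}-\frac{g^2}{2}\int\frac{d^2q\,d\Omega}{(2\pi)^3}\,\chi_b\chi_f+O(L^{-2}). \tag{S3}
$$

At imaginary frequency $\Omega=\epsilon y$, the Bogoliubov and Lindhard response functions are

$$
\chi_b=\frac{n_B}{\epsilon(y^2+\frac14)+\mu_b},\qquad \chi_f=\frac{1-s}{2\pi},\qquad s=\mathrm{Re}\sqrt{(1+iy)^2-\frac{4\nu}{\epsilon}}.
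$$

Call the integral in Eq. (S3) $n_BI$. Since $\mu_f=\partial G/\partial n_f$, we need only $\partial_\nu I$.

The square root equals $s+iy/s$, so $4\nu/\epsilon=(1-s^2)(1+y^2/s^2)$. At fixed $y\neq0$, $s$ increases from $0$ to $1$ with $\epsilon$, and $\nu\,\partial_\nu s=-\epsilon\,\partial_\epsilon s$. Hence

$$
\partial_\nu I=\frac{1}{(2\pi)^3\nu}\int dy\,ds\,\frac{\epsilon^2}{\epsilon(y^2+\frac14)+\mu_b}.
$$

Substitute $y=st$ and $v=1-s^2$, so that $\epsilon=4\nu/[v(1+t^2)]$. This gives

$$
\partial_\nu I=\frac{\nu}{\pi^3}\int_{-\infty}^{\infty}dt\int_{v_\Lambda}^1\frac{dv}{v(1+t^2)(A+Bt^2)}, \tag{S4}
$$

with $A=\nu+\mu_bv$, $B=4\nu(1-v)+\mu_bv$ and $v_\Lambda=4\nu/[\Lambda(1+t^2)]$.

We split the $v$ integral at $4\nu/\Lambda$ and drop terms that vanish for large $\Lambda$. Below this point $A=\nu$ and $B=4\nu$, and the contribution is

$$
\frac1{\pi^3}\int_{-\infty}^\infty\frac{\ln(1+t^2)\,dt}{(1+t^2)(1+4t^2)}=\frac{1}{3\pi^2}\ln\frac{81}{64}.
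$$

Above it, the $t$ integral equals $\pi/[A(1+u)]$, where $u=\sqrt{B/A}$. The identity $4-u^2=(3\mu_b+4\nu)v/A$ gives $\nu\,dv/(vA)=d\ln(4-u^2)$. The variable $u$ runs from

$$
w=\sqrt{\frac{\mu_b}{\mu_b+\nu}}
$$

to $2-\delta$, with $\delta=(4-w^2)(\mu_b+\nu)/\Lambda$. This part contributes

$$
\frac1{\pi^2}\int_w^{2-\delta}\frac{2u\,du}{(4-u^2)(1+u)}=\frac{1}{3\pi^2}\left[\ln\frac{2-w}{\delta}+3\ln\frac{4}{2+w}-2\ln\frac{3}{1+w}\right].
$$

The sum is

$$
\partial_\nu I=\frac{1}{3\pi^2}\ln\frac{3\Lambda}{2\mathcal E},\qquad \mathcal E=(\mu_b+\nu)\frac{(2+w)^4}{6(1+w)^2}. \tag{S5}
$$

In $\partial G/\partial n_f$, the coefficient of $n_B$ is $g-(g^2/3\pi)\ln(3\Lambda/2\mathcal E)$. To this order it equals $3\pi/\ln(E_{bf}/\mathcal E)$, so the cutoff cancels. The fourth term of Eq. (S3) contributes $-\lambda\nu$. Therefore

$$
\mu_f=(1-\lambda)\nu+\frac32\,\mu_b\,\frac{\ln(E_{bb}/\mu_b)-1}{\ln(E_{bf}/\mathcal E)}+O(\mu_0L^{-2}). \tag{S6}
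$$

Two limits check Eq. (S5). For $w\to0$ it gives $\mathcal E=8\nu/3$, which reproduces Eq. (12) of Ref. [10] at mass ratio $2$. For $w=1$ it gives $\mathcal E=27\mu_b/8$. The same value follows from second order perturbation theory for a single atom, which involves

$$
\int_0^\Lambda d\epsilon\,\frac{S_q}{\epsilon+\omega_q}=\frac23\ln\frac{4\Lambda}{9\mu_b},\qquad \omega_q=\sqrt{\frac{\epsilon^2}{4}+\mu_b\epsilon},\quad S_q=\frac{\epsilon}{2\omega_q}.
$$

## Absence of density jumps

Differentiating Eq. (S6) at fixed $\mu_b$, and using $1/L'\simeq2\kappa/3L$, gives

$$
\frac{\partial\mu_f}{\partial\nu}=1-\lambda+\frac{\lambda}{3}\,\frac{w^2(4+6w)}{(1+w)(2+w)}\ \ge\ 1-\lambda. \tag{S7}
$$

For large $L$, $G$ is thus strictly convex in $n_f$. Its minimizer at given $\mu_f$ is unique and continuous in both chemical potentials, and $n_b=-\partial G/\partial\mu_b$ is continuous as well.

At the edge of the core, $w=1$ and Eq. (S7) equals $1-4\lambda/9$. This provides a third check. Identical fermions do not interact at vanishing density, so the slope must be the inverse mass of a single dressed atom. Indeed,

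$$
\frac1{m^*}=1-2g^2n_B\int\frac{d\epsilon}{2\pi}\frac{S_q\,\epsilon}{(\epsilon+\omega_q)^3}=1-\frac{4\lambda}{9}.
$$

At the edge of the dimer cloud there is a layer with $\mu_b=O(\nu/L)$, where the expansion around the pure condensate is not uniform. There the healing length far exceeds the Fermi wavelength, so we integrate out the atoms first. The dimers then interact through $g_{bb}-g^2\chi_f\ge g_{bb}(1-\lambda)>0$. Repeated scattering at longer distances reduces a repulsive coupling without changing its sign. The layer is therefore a dilute repulsive Bose gas, whose density vanishes continuously.

Phonon exchange also attracts the excess atoms in the $p$-wave channel [18], with strength $O(1/L)$. This is too weak to bind two atoms. The resulting pairing gap is exponentially small in $L$ and does not enter the expansion.

## Critical polarization in the BEC regime

In the trap, $d^2r=(2\pi/\omega^2)\,dV$. The pressure obeys $d\Pi=-(n_\uparrow+n_\downarrow)\,dV$, so the total atom number is $2\pi/\omega^2$ times the central pressure. At $P_c$ the center is still balanced, and Eq. (S2) gives

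$$
\omega^2(N_\uparrow+N_\downarrow)=\tfrac12\mu_0^2\left[L-\tfrac12+O(L^{-1})\right]. \tag{S8}
$$

Setting $\nu=0$ in Eq. (S6) shows that the excess atoms reach the center when $\mu_f=\kappa\mu_0$ there. At this threshold the local chemical potentials are $\mu_f=\kappa\mu_0-V$ and $\mu_b=\mu_0-2V\equiv x\mu_0$. Define

$$
\varphi(w)=\ln\frac{8\mathcal E}{27\mu_b}=4\ln\frac{2+w}{3}-2\ln w-2\ln\frac{1+w}{2},
$$

so that $\ln(E_{bf}/\mathcal E)=L'-\ln x-\varphi$. Solving Eq. (S6) for $0<x<1$ gives

$$
\frac{\nu}{\mu_0}=(1+\lambda)\beta(1-x)-\kappa x\left[\left(\frac1{L'}-\frac1L\right)\ln x+\frac{\varphi(w)}{L'}\right]+O(L^{-2}). \tag{S9}
$$

In the correction term we may use $\nu=\beta(1-x)\mu_0$, that is, $x=\beta w^2/[1+(\beta-1)w^2]$. We have $\varphi(1)=0$ and $-\varphi'=(4+6w)/[w(1+w)(2+w)]$. Integration by parts then gives $\int_0^1x\varphi\,dx=K(\beta)/2$.

Outside the dimer cloud, $\nu=\mu_f$. This region adds $\beta^2\mu_0^2/2$ to $\omega^2(N_\uparrow-N_\downarrow)=\int\nu\,dV$. The edge layer has width $O(\mu_0/L)$ in $V$, and $\nu$ differs from $\mu_f$ there by $O(\mu_0/L)$, so it matters only at relative order $L^{-2}$. Using $|dV|=\mu_0\,dx/2$ and $\int_0^1x\ln x\,dx=-1/4$, we obtain

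$$
\frac{\omega^2(N_\uparrow-N_\downarrow)}{\mu_0^2}=\frac{\kappa\beta}{2}+\frac{\lambda\beta}{4}+\frac{\kappa}{8}\left(\frac1{L'}-\frac1L\right)-\frac{\kappa K(\beta)}{4L'}+O(L^{-2}). \tag{S10}
$$

Dividing by Eq. (S8), with $1/L'=2\kappa/3L+O(L^{-2})$, gives Eq. (3).

In strict 2D, Eq. (S1) gives $\kappa=\frac32(1+b/L)+O(L^{-2})$, where $b=2\ln(3a_{bf}/2a_{bb})-1$. Also,

$$
K(1)=\int_0^1\left[6w^2-14w+30+\frac{2}{1+w}-\frac{64}{2+w}\right]dw=25+2\ln2-64\ln\frac32 .
$$

Equation (3) becomes

$$
\frac{3}{2P_c}=L-\frac52b-\frac54+\frac12K(1)+O(L^{-1}).
$$

By Eq. (S8), $\mu_0=E_F\sqrt{2/L}\,[1+O(L^{-1})]$. Hence

$$
L=\ell+\tfrac12\ln\ell-\tfrac32\ln2-2\ln\frac{a_{bb}}{a_{2D}}+O\!\left(\frac{\ln\ell}{\ell}\right),
$$

and Eq. (5) follows.

## Central polarization

For $P>P_c$, let $\nu_0$ be the central value of $\nu$, and let $\mu_0$ now denote $g_{bb}n_b(0)$. The atoms change the force on the dimers only at relative order $1/L$. To leading order, therefore,

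$$
g_{bb}n_b=\max(\mu_0-2V,0),\qquad \nu=\max(\nu_0+\kappa\mu_0-V-\kappa g_{bb}n_b,\,0).
$$

Integration gives

$$
\omega^2N_\downarrow=\tfrac14L\mu_0^2,\qquad \omega^2(N_\uparrow-N_\downarrow)=\tfrac12(\nu_0+\kappa\mu_0)^2-\tfrac14\kappa\mu_0^2 .
$$

The second expression divided by the first is $2P/(1-P)$, so $(\nu_0/\mu_0+\kappa)^2=\kappa/2+LP/(1-P)$. At the center, $p/(1-p)=n_f/2n_b=\nu_0/(2L\mu_0)$, which gives Eq. (6).

## Superfluid transition temperature

A weakly repulsive 2D Bose gas with mass $m_b$ and coupling $g_*$ has a BKT transition at [19]

$$
n_b=\frac{m_bT}{2\pi}\ln\frac{380}{m_bg_*}. \tag{S11}
$$

We take $L\to\infty$ at fixed $\nu/T$ and omit powers of $\ln L$ from the error estimates. The critical fluctuations are static modes of the dimer field $\psi$ with $q^2=O(T/L)$. They vary slowly on the scale of the atomic wavelength. Integrating out the atoms, with ideal gas pressure $\Pi_F$, thus adds the local free energy

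$$
-\Pi_F(\mu_f-g|\psi|^2)=\text{const}+gn_f|\psi|^2-\frac{g^2}{4\pi}\left(1-e^{-\nu/T}\right)|\psi|^4+\dots
$$

The quadratic term shifts $\mu_b$. The quartic term changes the dimer coupling to

$$
g_*=g_{bb}\left[1-\lambda\left(1-e^{-\nu/T}\right)\right]>0 .
$$

The sextic term, the momentum dependence of the quartic term, and the change in the dimer dispersion are all of relative order $L^{-2}$. The critical theory is therefore the same repulsive $|\psi|^4$ theory as in the balanced gas, and there is no tricritical point in this regime. Inserting $g_*$ in Eq. (S11) gives Eq. (7). The $O(1/L)$ corrections to Eq. (S11) itself cancel between the balanced and imbalanced gases.

In the trap, the balanced gas becomes superfluid at $N_\downarrow=(\pi^2/6)(T/\omega)^2$, up to a relative correction of order $g_{bb}\ln^2g_{bb}$ [20]. Replacing $g_{bb}$ by $g_*$ changes this only at order $L^{-2}$. The first order effect of imbalance is a flattening of the dimer potential, as in 3D mixtures [21]. The potential becomes $U=2V+g[n_f(V)-n_f(0)]$, where $n_f=(T/2\pi)\ln(1+ze^{-V/T})$. To first order in $g$,

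$$
dV=\frac{dU}{2}\left[1+\frac{g}{4\pi}\,\frac{1}{1+e^{U/2T}/z}\right].
$$

In the correction we may use the ideal critical profile $n_b=-(T/\pi)\ln(1-e^{-U/T})$. The critical $N_\downarrow$ is then multiplied by $1+g\bar f/4\pi$. Since $N_\downarrow\propto T^2$ and $g\simeq3\pi/L'$, this gives Eq. (8).

The equation for $z$ follows from $N_\uparrow-N_\downarrow=-(T/\omega)^2\mathrm{Li}_2(-z)$. As $L\to\infty$, the transition lies at $N_\downarrow/N_\uparrow=\pi^2T^2/3E_F^2$, which gives the stated $P_s$.

## Critical polarizations in the BCS regime

Let $\mu=(\mu_\uparrow+\mu_\downarrow)/2$ and $h=(\mu_\uparrow-\mu_\downarrow)/2$. We use three results of weak coupling theory at $T=0$:

1. The gap of the balanced gas, including induced interactions, is $\Delta=\sqrt{2\mu E_B}/e$ [12].
2. In 2D, the FFLO condensate vanishes continuously at $h=\Delta$ [22].
3. For the 1D BCS functional, the uniform balanced state is the ground state for $h<2\Delta/\pi$ [23].

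The induced interactions come from energies of order $\mu\gg h$, so they only set the scale $\Delta$. To leading order the pressure is

$$
\Pi=\frac{\mu^2}{2\pi}+\frac{\Delta^2}{2\pi}F(\xi),\qquad \xi=\frac h\Delta .
$$

Here $F=1/2$ up to the onset of polarization at some $\xi_1$, and $F=\xi^2$ for $\xi\ge1$. Comparison with the uniform paired and normal states gives $F\ge\max(1/2,\xi^2)$, so $\xi_1\le1/\sqrt2$. The function $F$ is convex because $\Pi$ is convex in $h$. Ref. [24] uses convexity in a similar way for the unitary gas.

For a lower bound on $\xi_1$, note that quasiparticles move on straight lines at weak coupling. The 2D energy of any pairing pattern is therefore an average over lines of the 1D functional, evaluated on the pattern along each line. For $h<2\Delta/\pi$ the uniform state minimizes every term in this average. Hence $\xi_1\ge2/\pi$.

In the trap, $h$ is constant and $\Delta^2\propto\mu$. At the center $\mu\simeq E_F$, and we write $\Delta_0$ and $\xi_0$ for the values there. We integrate $n_\uparrow-n_\downarrow=\Delta F'/2\pi$ over the trap and divide by $N_\uparrow+N_\downarrow=E_F^2/\omega^2$. The result is

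$$
P=\frac{2\Delta_0}{E_F}\,\xi_0^3\int_{\xi_0}^\infty\frac{F'(\xi)}{\xi^4}\,d\xi . \tag{S12}
$$

The condensate disappears at $\xi_0=1$, where the integral equals $1$. Thus $P_s=2\Delta_0/E_F$, which is the first part of Eq. (9).

The core disappears at $\xi_0=\xi_1$. Integration by parts gives

$$
\frac{P_c}{P_s}=4\xi_1^3\int_{\xi_1}^\infty\frac{F(\xi)-\frac12}{\xi^5}\,d\xi .
$$

We bound $F$ from below by $\max(1/2,\xi^2)$. On $[\xi_1,1]$ we bound it from above by its chord, which has slope $1/[2(1-\xi_1)]$. This yields

$$
2\xi_1^3\le\frac{P_c}{P_s}\le\xi_1^3+\frac{1+\xi_1+\xi_1^2}{6}.
$$

Both bounds increase with $\xi_1$. Inserting $\xi_1\ge2/\pi$ on the left and $\xi_1\le1/\sqrt2$ on the right completes Eq. (9).
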